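\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Classification of regular Cayley maps for generalized dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the regular Cayley maps for all finite generalized dihedral groups, and we determine which of them are reflexible.
\end{abstract}

\section{Introduction}

Let $H$ be a finite group and let $X$ be an inverse-closed generating set of $H$ with $1\notin X$. Choose a cyclic ordering $p=(x_0,x_1,\ldots,x_{d-1})$ of $X$. Arranging the edges $\{h,hx_i\}$ in this order around every vertex $h\in H$ embeds the Cayley graph in a closed oriented surface. The embedding is the \emph{Cayley map} $\M=CM(H,X,p)$. It is \emph{regular} if its group $\Aut(\M)$ of orientation-preserving automorphisms is transitive, and hence regular, on arcs. A regular map is \emph{reflexible} if it is isomorphic, as an oriented map, to its mirror image. Two Cayley maps are \emph{equivalent} if a group isomorphism carries one cyclically ordered generating set to the other. Equivalence is finer than isomorphism of maps. For the general theory we refer to \cite{JS,RS+}.

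The basic problem is to find all regular Cayley maps for a given class of groups. It was solved for cyclic groups by Conder and Tucker \cite{CT}, and for elementary abelian groups by Du, Yu and Luo \cite{DYL}. For dihedral groups the solution came in stages: balanced maps \cite{WF}, $t$-balanced maps \cite{KKF}, groups of twice odd order \cite{KMM}, reflexible maps \cite{KK1}, and finally the complete classification by Kov\'acs and Kwon \cite{KK2}. Their result was later used to determine all skew-morphisms of dihedral groups \cite{HKK}. A recent account of the problem is given in \cite{HQ}.

Here we solve the problem for the \emph{generalized dihedral group} of an arbitrary finite abelian group $A$,
\[
\Dih(A)=\{a^u,\ a^ub \mid u\in A\},\qquad a^ua^v=a^{u+v},\quad b^2=1,\quad ba^ub=a^{-u}.
\]
We identify $A$ with the subgroup $\{a^u\mid u\in A\}$. If $2A=0$, then $\Dih(A)$ is elementary abelian and $p$ extends to a group automorphism in every regular Cayley map (see \cite{CJT,DYL} or Lemma~\ref{mult}(1)). So we assume that $2A\neq 0$.

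The parameters of the classification are ideals. Throughout, $I$ is an ideal of finite index in $\ZZ[t,t^{-1}]$ and $R=\ZZ[t,t^{-1}]/I$. We write $[i]=1+t^2+\cdots+t^{2(i-1)}\in R$, and extend this notation to all integers by the rule $[i+j]=[i]+t^{2i}[j]$.

\begin{theorem}\label{main}
Let $A$ be a finite abelian group with $2A\ne0$. A Cayley map for $\Dih(A)$ is regular if and only if it is equivalent to a map $CM(\Dih(A),X,(x_0,\ldots,x_{d-1}))$ in the following list.
\begin{enumerate}
\item[$(1)$] $\M_1(R)$. Here $A=R$, $d$ is the least positive integer with $1+t+\cdots+t^{d-1}=0$, and
\[ x_i=a^{1+t+\cdots+t^{i-1}}b.\]
\item[$(2)$] $\M_2(R,A)$. The order $d$ of $t$ is even, $t^{d/2}=-1$, and $A$ is an additive subgroup of index $2$ in $R$ which contains a power of $t$ but not $1$. Then
\[ x_i=a^{t^i}\ \text{ if } t^i\in A,\qquad x_i=a^{t^i-1}b\ \text{ if } t^i\notin A.\]
\item[$(3)$] $\M_3(R,\delta)$. Here $n$ is the least positive integer with $[n]=0$, and $\delta,\nu\in\ZZ_n$ are such that $\eta=1+t^{2\delta}$ satisfies $[\nu]=\eta=t\eta\neq0$. The group $A$ is the abelian extension $R\cup(w+R)$ of $R$ with $2w=-t[\delta]$. Then $d=2n$ and
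\[ x_{2i}=a^{[i]}b,\qquad x_{2i+1}=a^{w+t[i]}.\]
\item[$(4)$] $\M_4(R,\delta)$. Here $A=R$, $I\subseteq(4,t-1)$, and the order $n$ of $t$ is prime to $3$. The element $\delta\in\ZZ_n$ satisfies $2\delta=0$, and $v=1+t^\delta$ satisfies $2v=(t-1)v=0$. Then $d=3n$ and
\[ x_i=a^{t^i}b,\quad a^{t^i},\quad a^{-t^{i+\delta}}\qquad\text{for } i\equiv0,1,2\pmod 3,\text{ respectively}.\]
\item[$(5)$] $\M_5(R)$. Here $A=R$, $I\subseteq(3,t-1)$, and the order $n$ of $t$ is odd. Then $d=4n$ and
\[ x_i=a^{(-t)^i}b\ \text{ for } i\equiv0,1\pmod4,\qquad x_i=a^{(-t)^i}\ \text{ for } i\equiv2,3\pmod4.\]
\end{enumerate}
Two maps in the list are equivalent if and only if they lie in the same family, have the same ideal $I$, and in addition $A'=t^jA$ for some $j$ in family $(2)$, $\delta'-\delta\in\nu\ZZ_n$ in family $(3)$, and $\delta'=\delta$ in family $(4)$.
\end{theorem}

One condition decides reflexibility in all five families.

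\begin{cor}\label{refl}
A map in Theorem~\ref{main} is reflexible if and only if its ideal $I$ is invariant under $t\mapsto t^{-1}$.
\end{cor}

The problems solved in \cite{KK2} and \cite{KK1} are the cases of the theorem and the corollary in which $A$ is cyclic. We do not use those classifications, so we also obtain a new proof for dihedral groups. New behaviour appears in higher rank. For cyclic $A$ the set $\{i\mid x_i\in A\}$ has period at most $4$, whereas in general every proper periodic set occurs (Remark~\ref{patterns}). The main step is Theorem~\ref{structure}, which controls this period. That theorem applies to arbitrary skew-morphisms of $\Dih(A)$, although we list only those which come from maps.

\section{Preliminaries}

By a \emph{skew product} we mean a finite group $G=HC$ with subgroups $H$ and $C=\langle\rho\rangle$ such that $H\cap C=1$. Let $d=|C|$. Identifying the coset $H\rho^i$ with $i$ gives a right action $i\mapsto i\cdot g$ of $G$ on $\ZZ_d$, in which $i\cdot\rho=i+1$ and $H$ is the stabilizer of $0$. Define a permutation $\varphi$ of $H$ by $\rho hC=\varphi(h)C$. Then for $g,h\in H$,
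\begin{equation}\label{skew}
\rho^ih=\varphi^i(h)\rho^{i\cdot h}\qquad\text{and}\qquad \varphi^i(gh)=\varphi^i(g)\varphi^{i\cdot g}(h).
\end{equation}
Thus $\varphi$ is a \emph{skew-morphism} of $H$ in the sense of \cite{JS}. Since $C$ is cyclic, $\varphi^j(h)=h$ if and only if $h$ normalizes $\langle\rho^j\rangle$. In particular, $N_H(\langle\rho^j\rangle)$ is $\varphi$-invariant. The subgroup $C$ is core-free in $G$ if and only if $H$ normalizes no non-trivial subgroup of $C$.

\begin{lemma}\label{inv}
If $y\in H$ and $\varphi^i(y)$ are involutions, then $y$ normalizes $\langle\rho^{i\cdot y-i}\rangle$.
\end{lemma}

\begin{proof}
By \eqref{skew}, $1=\varphi^i(y^2)=\varphi^i(y)\varphi^{i\cdot y}(y)$. Hence $\varphi^{i\cdot y}(y)=\varphi^i(y)$.
\end{proof}

For a Cayley map with $p=(x_0,\ldots,x_{d-1})$, define $c(i)\in\ZZ_d$ by $x_i^{-1}=x_{c(i)}$, and put $D_i=c(i)-i$. Suppose that the map is regular. Identify $H$ with the group of left translations, and let $\rho$ be the automorphism fixing $1$ and taking $x_i$ to $x_{i+1}$. Then $G=\Aut(\M)=H\langle\rho\rangle$ is a skew product, $\langle\rho\rangle$ is core-free, and $\varphi(x_i)=x_{i+1}$. Let $y\in G$ be the involution reversing the arc $(1,x_0)$. Both $\rho^iy$ and $x_i\rho^{c(i)}$ take this arc to $(x_i,1)$. Therefore, with $y_i=\rho^iy\rho^{-i}$,
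\begin{equation}\label{gen}
x_i=\rho^iy\rho^{-c(i)}=y_i\rho^{-D_i}.
\end{equation}
In particular $G=\langle\rho,y\rangle$, and the $y_i$ are distinct. If the arc $(h,hx_i)$ is identified with $h\rho^i$, then rotation and reversal of arcs become right multiplication by $\rho$ and by $y$. So two regular maps are isomorphic exactly when their triples $(G,\rho,y)$ are isomorphic. Together with \eqref{gen}, this gives the following known fact.

\begin{prop}[cf.\ \cite{KKF}]\label{iso}
Two regular Cayley maps with generating sequences $(x_i)$ and $(x_i')$ and the same function $c$ are isomorphic if and only if $x_i\mapsto x_i'$ extends to a group isomorphism.
\end{prop}

The construction can also be reversed.

\begin{lemma}\label{construct}
Let $G=\langle\rho,y\rangle$ be a finite group, where $\rho$ has order $d$ and $y^2=1$, and let $c$ be a permutation of $\ZZ_d$ with $c^2=1$. Suppose that the elements $x_i=\rho^iy\rho^{-c(i)}$ are distinct and non-trivial, and that $H=\langle x_0,\ldots,x_{d-1}\rangle$ meets $\langle\rho\rangle$ trivially. Then $G=H\langle\rho\rangle$, and $(x_0,\ldots,x_{d-1})$ defines a regular Cayley map for $H$ with triple $(G,\rho,y)$.
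\end{lemma}

\begin{proof}
We have $x_i^{-1}=x_{c(i)}$ and $h\rho^iy=hx_i\rho^{c(i)}$. So $H\langle\rho\rangle$ is closed under right multiplication by $\rho$ and $y$, and it equals $G$. Identify arcs with elements of $G$ as above. Left multiplication by $G$ is then an arc-transitive group of map automorphisms.
\end{proof}

Besides elementary facts on solvable groups, we need two results from group theory.

\begin{theorem}[Kazarin \cite{K}]\label{kaz}
A finite group which is the product of two subgroups, each having a nilpotent subgroup of index at most $2$, is solvable.
\end{theorem}

\begin{theorem}[Gasch\"utz, {\cite[I.17.4]{H}}]\label{gas}
Let $V$ be an abelian normal subgroup of a finite group $G$, and let $V\le K\le G$ with $|G:K|$ prime to $|V|$. If $V$ has a complement in $K$, then it has one in $G$.
\end{theorem}

From now on $H=\Dih(A)$, and $\eps:H\to\ZZ_2$ is the homomorphism with kernel $A$. The elements of $Y=H\setminus A$ are the \emph{reflections}. They are involutions and they generate $H$. If $H$ is non-abelian, that is, if $2A\ne0$, then $A$ is generated by the elements of $H$ of order greater than $2$, so it is characteristic in $H$.

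\section{The reflection period}

In this section $G=HC$ is any skew product with $H=\Dih(A)$. We begin with the skew-morphisms which preserve $A$. For dihedral groups these were studied in \cite{WHYZ,HKK}, and part (1) below is known from \cite{CJT}.

\begin{lemma}\label{mult}
Suppose that $C$ is core-free.
\begin{enumerate}
\item[$(1)$] If $H$ is elementary abelian, then $H$ is normal in $G$.
\item[$(2)$] If $\varphi(A)=A$, then there is a homomorphism $e:H\to\ZZ_d^*$ with $i\cdot h=e(h)i$. Let $q$ be the $\ell$-part of $d$ for a prime $\ell$, and suppose that $e$ is non-trivial modulo $q$. Then the kernel of $e$ modulo $q$ is the kernel of a homomorphism $\kappa:H\to\ZZ_2$ with $\kappa\neq\eps$, and the subgroup $P\le C$ of order $\ell$ satisfies $N_H(P)=\ker(\eps+\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $\ell\mid d$, let $q$ and $P$ be as stated, and put
\[ F=N_H(P),\qquad H^*=\{h\in H\mid i\cdot h\equiv i\!\!\pmod q\text{ for all }i\}.\]
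Both are subgroups, and $F\neq H$. Suppose that $y\in H\setminus F$ and that all $\varphi^i(y)$ are involutions. By Lemma~\ref{inv}, no group $\langle\rho^{i\cdot y-i}\rangle$ contains $P$, so $y\in H^*$.

In case (1) this gives $H^*\geq\langle H\setminus F\rangle=H$ for every $\ell$. So $H$ acts trivially on $\ZZ_d$ and is normal.

In case (2) it gives $Y\setminus F\subseteq H^*$. A proper subgroup of $H$ contains at most half of the reflections, and if it contains exactly half, then it has index $2$. Suppose that $H^*\neq H$. Then $F$ and $H^*$ both have index $2$, and they contain complementary halves of $Y$. So $H^*=\ker\kappa$ and $F=\ker(\eps+\kappa)$ for some $\kappa\ne0,\eps$.

The elements $g\in G$ which act modulo $q$ as a translation $i\mapsto i+f(g)$ form the subgroup $G^*=H^*C$, of index $2$. The map $f:G^*\to\ZZ_q$ is a homomorphism with $f(H^*)=0$ and $f(\rho)=1$. For $h\in H$, the homomorphism $g\mapsto f(h^{-1}gh)$ also vanishes on $H^*$, so it equals $e(h)f$ for some $e(h)\in\ZZ_q$. Taking $g=\rho^i$, we get
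\[ i\cdot h=0\cdot(h^{-1}\rho^ih)\equiv e(h)i\pmod q.\]
If $H^*=H$, the same congruence holds with $e(h)=1$. The Chinese remainder theorem finishes the proof.
\end{proof}

Call a normal subgroup of $G$ \emph{admissible} if it has the form $A_0C_0$ with $A_0\le A$ and $C_0\le C$. The quotient by such a subgroup is a skew product of $\Dih(A/A_0)$ and $C/C_0$, and the preimage of an admissible subgroup of the quotient is admissible. For cyclic $A$, quotients of this kind play a central role in \cite{KMM,KK1,DLY}.

\begin{prop}\label{top}
Either $S_4$ is a quotient of $G$, or there is an admissible subgroup $N$ such that $HN/N$ is an elementary abelian normal subgroup of $G/N$.
\end{prop}

\begin{proof}
After factoring out a maximal admissible subgroup, we may assume that $G$ has no non-trivial admissible subgroup. Then $A$ and $C$ are core-free. By Lemma~\ref{mult}(1) we may assume that $H$ is non-abelian, and we must find a quotient $S_4$. By Theorem~\ref{kaz}, $G$ is solvable. We make three observations.

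(i) \emph{No subgroup of $G$ contains $H$ with index $2$.} Such a subgroup would be $H\langle z\rangle$, with $z$ the involution of $C$. As $A$ is characteristic in $H$, the set $A\langle z\rangle$ would be a subgroup of index $2$ in it, and so would be normalized by $H$. Its conjugates in $G=HC$ would all contain $z$, and its core would be a non-trivial admissible subgroup.

(ii) \emph{The core $E$ of $H$ is an elementary abelian $2$-group.} Indeed, each conjugate of $A$ meets $E$ in a subgroup of index at most $2$, and these subgroups intersect trivially.

(iii) \emph{If a normal $2$-subgroup of $H$ contains a reflection, then $H$ is a $2$-group.} Indeed, the subgroup then contains $2A$.

\medskip\noindent{\it Case 1. $H$ is a $2$-group.} By (i), $H$ is a Sylow $2$-subgroup, so $d$ is odd. For an odd prime $\ell$ we have $O_\ell(G)\le C$, and so $O_\ell(G)=1$. Hence the Fitting subgroup of $G$ is $O_2(G)=E$, and $\bar G=G/E$ acts faithfully on $E$. The Fitting subgroup of $\bar G$ has odd order, so it lies in $\bar C$. It contains its own centralizer, so it equals $\bar C$.

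Since $E\not\le A$, we have $H=EA$, and we can choose $x\in A\setminus E$. Then $\bar x\notin\bar C$, so $g=[\bar x,\bar\rho]$ is a non-trivial element of $\bar C$. Let $T\le C$ map onto $\langle g\rangle$. Then $ET$ is normal in $G$. The element $x$ centralizes the hyperplane $E\cap A$ of $E$, and $g$ is the product of $\bar x^{-1}$ and a conjugate of $\bar x$. Hence $|E:C_E(T)|\le4$. By coprime action, $E=C_E(T)\times V$, where $V=[E,ET]$ is a normal subgroup of $G$ of order $4$, and $|T|=3$. The Frattini argument gives $G=V\rtimes N_G(T)$. The commutator $g$ acts non-trivially on $V$, so $G$ induces all of $\Aut(V)$. Thus $G$ maps onto $V\rtimes\Aut(V)\cong S_4$.

\medskip\noindent{\it Case 2. $H$ is not a $2$-group.} By (ii) and (iii), $E\le A$. So $E=1$, and $G$ is faithful on $\ZZ_d$. Let $V$ be a minimal normal subgroup of $G$, an elementary abelian $\ell$-group. Write $K=HV=HC_0$ with $C_0\le C$. The $K$-orbit $\Omega$ of $0$ is a block of $G$, of size $|C_0|=\ell^m>1$. The core $N$ of $K$ is the kernel of the action on blocks. It contains $V$ and $C_0$, and it induces isomorphic groups on all blocks.

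The group $V$ induces a regular group on $\Omega$. So $K$ induces a subgroup of $AGL(m,\ell)\le GL(m+1,\ell)$, and this subgroup contains an $\ell^m$-cycle. A unipotent matrix of order $\ell^m$ has size greater than $\ell^{m-1}$. Hence $m=1$ or $\ell^m=4$, and by (i), $\ell^m\neq2$.

If $\ell$ is odd, then $N$ embeds in a direct power of $AGL(1,\ell)$ and has a normal Sylow $\ell$-subgroup $W$. Then $W=(W\cap H)C_0$ and $W\cap H\le A$. So $W$ is admissible, a contradiction.

Thus $|\Omega|=4$. By (i), $K$ is primitive on $\Omega$. Since $C_0$ induces a $4$-cycle, $K$ and its normal subgroup $N$ induce $S_4$ on $\Omega$. By (iii), $V\cap H\le A$. This subgroup has exponent at most $2$, so it is central in $H$, hence in $K=HV$, hence in $N$. As $N$ induces $S_4$ on each block, $V\cap H=1$. So $|V|=4$, $K=V\rtimes H$, and $K$ induces $\Aut(V)\cong S_3$ on $V$. A generator of $C_0$ acts on $V$ as an involution, so $C$ acts on $V$ as a group of order $2$ and $|G:K|=|C:C_0|$ is odd. By Theorem~\ref{gas}, $G$ splits over $V$, and again it maps onto $S_4$.
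\end{proof}

Put $\eps_i=\eps\circ\varphi^i$. We call the least $k\geq1$ with $\eps_k=\eps$ the \emph{reflection period}. It divides $d$, and $\eps_j=\eps$ if and only if $k\mid j$.

\begin{theorem}\label{structure}
Suppose that $C$ is core-free and that $S_4$ is not a quotient of $G$. Then every $\eps_i$ is a homomorphism. If $k$ is the reflection period and $s=\rho^k$, then one of the following holds.
\begin{enumerate}
\item[{\rm(a)}] $k=1$.
\item[{\rm(b)}] $k\ge2$, and for each $h\in H$ the element $i\cdot h-i$ of $\ZZ_d$ has order at most $2$ and depends only on $i$ modulo $k$.
\item[{\rm(c)}] $k=2$, and there is $e\in\ZZ_{d/2}$ with $e^2=1\neq e$ such that $s^jh=\varphi^{2j}(h)s^j$ if $\eps_1(h)=0$, and $s^jh=\varphi^{2j}(h)s^{je}$ if $\eps_1(h)=1$. Moreover, $A_1=A\cap\ker\eps_1$ and $B=A_1\times\langle s^{e-1}\rangle$ are abelian normal subgroups of $H\langle s\rangle$.
\end{enumerate}
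\end{theorem}

\begin{proof}
Take $N=A_0C_0$ as in Proposition~\ref{top}, and let $k_0=|C:C_0|$. Reading \eqref{skew} modulo $N$, we see that $\varphi$ induces an automorphism of $H/A_0$ of order dividing $k_0$, and that $i\cdot h\equiv i\pmod{k_0}$. So the $\eps_i$ are homomorphisms and $k\mid k_0$. It follows that $L=H\langle s\rangle$ is the normal subgroup of $G$ which preserves every residue class modulo $k$.

The subgroup $\langle s\rangle$ is core-free in $L$, and the skew-morphism $\varphi^k$ belonging to $L$ preserves $A$. By Lemma~\ref{mult}(2) there is a homomorphism $e:H\to\ZZ_{d/k}^*$ such that
\begin{equation}\label{affine}
s^jh=\varphi^{kj}(h)s^{je(h)},\qquad\text{and hence}\qquad (i+kj)\cdot h=i\cdot h+kj\,e(\varphi^i(h)).
\end{equation}
Assume that $k\ge2$. If $e$ is trivial, then $H$ acts on each residue class by translations. As $H$ is generated by involutions, (b) holds. So assume that $e$ is non-trivial.

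\medskip\noindent{\it Step 1. An abelian normal subgroup.} Let $A_1=A\cap\ker e$ and $Z=\langle s^{e(h)-1}\mid h\in H\rangle$. The subgroup $A\langle s\rangle$ has index $2$ in $L$, and $\ker e$ is the kernel of $L$ on the class of $0$. So their intersection $A_1$ is normal in $L$. The elements $h$ and $\varphi^k(h)$ act on $A_1$ by the same sign, so \eqref{affine} shows that $Z$ centralizes $A_1$. The group $L/\ker e$ consists of affine maps of $\ZZ_{d/k}$, and its derived subgroup is the image of $Z$. Therefore
\[ L'\le (\ker e)Z\cap A\langle s\rangle=A_1\times Z.\]
Thus $B=A_1\times Z$ is abelian and normal in $L$, and $L'Z$ is abelian and normal in $G=LC$.

Fix a prime $\ell$ dividing $|Z|$. Let $\kappa$ and $P$ be given by Lemma~\ref{mult}(2) for $L$, and put $\psi=\eps+\kappa\ne0$. Since $\ker\psi=N_H(P)$ is $\varphi$-invariant, we have
\begin{equation}\label{psi}
\psi\circ\varphi=\psi,\qquad \kappa\circ\varphi^i=\eps_i+\psi.
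\end{equation}
Let $W$ be the Sylow $\ell$-subgroup of $L'Z$. It is normal in $G$, and $W=W_0\times Z_\ell$, where $W_0=W\cap A_1=W\cap H$ is normal in $L$ and $P\le Z_\ell$. The stabilizer of $i$ in $W$ is $W_i=\rho^{-i}W_0\rho^i$.

\medskip\noindent{\it Step 2. Each $\eps_i$ equals $\eps$ or $\kappa$.} Suppose that $\eps_i\ne\eps,\kappa$. We first show that $W=W_0W_i$. By \eqref{psi}, $\kappa$ and $\kappa\circ\varphi^i$ are distinct non-zero homomorphisms, so there is $h\in H$ with $\kappa(h)=1$ and $\kappa(\varphi^i(h))=0$. By \eqref{affine}, the commutator $s^{-1}h^{-1}sh$ translates the class of $i$ by $k(e(\varphi^i(h))-1)$ and the class of $0$ by $k(e(h)-1)$. The first translation has order prime to $\ell$. The order of the second has $\ell$-part $|Z_\ell|$, because $e$ takes only two values modulo the $\ell$-part of $d/k$. So the $\ell$-part of the commutator lies in $W_i$ and generates $W$ modulo $W_0$, as required.

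As $k\ge2$, neither $\eps$ nor $\eps_i$ is $\varphi$-invariant, so neither equals $\psi$. Also $\eps+\eps_i\ne0,\psi$. Thus $\eps,\eps_i,\psi$ are linearly independent over $\ZZ_2$, and there is $y\in H$ on which all three take the value $1$. Then $\kappa(y)=0$, and $y$ does not normalize $P$. Write
\[ \rho^iy\rho^{-i}=\varphi^i(y)\xi,\qquad \xi=\rho^{i\cdot y-i}\in\langle s\rangle.\]
Both $y$ and $\varphi^i(y)$ are reflections. By Lemma~\ref{inv}, the order of $\xi$ is prime to $\ell$. The element $\varphi^i(y)\xi$ acts on $W_0$ by $u\mapsto\xi u^{-1}\xi^{-1}$. Conjugating by $\rho^{-i}$, we see that $y$ acts on $W_i$ by the same formula. Since $W=W_0W_i$ and $\xi$ centralizes $W/W_0$, the element $y$ inverts $W/W_0$. But $\kappa(y)=0$, so $y$ also centralizes $W/W_0$. Hence $\ell=2$.

Now $\xi$ has odd order. It is inverted by $\varphi^i(y)$, because $\varphi^i(y)\xi$ is an involution. So $\xi\in L'$, and $\xi$ centralizes $W$. Therefore $y$ inverts both $W_0$ and $W_i$, and hence $W$. Then $y$ normalizes $P$, a contradiction.

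\medskip\noindent{\it Step 3.} Since $\eps_1\neq\eps$, Step 2 gives $\eps_1=\kappa$. Then $\eps_2=\eps_1+\psi=\eps$ by \eqref{psi}, so $k=2$. The equality $\kappa=\eps_1$ holds for every prime dividing $|Z|$, so $\ker e=\ker\eps_1$. Thus (c) holds, with $e$ now denoting the non-trivial value of this homomorphism.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first verify the list, and then treat the cases supplied by Section 3 one at a time.

\begin{lemma}\label{list}
All maps listed in Theorem~\ref{main} are regular Cayley maps.
\end{lemma}

\begin{proof}
(1) The sequence $(x_i)$ is the orbit of $b$ under the automorphism $a^r\mapsto a^{tr}$, $b\mapsto ab$. It generates $H$ because $x_{i+1}x_i^{-1}=a^{t^i}$. This automorphism of $H$ is a map automorphism which rotates the arcs at $1$.

\medskip
(2) Consider the permutations $\rho:r\mapsto tr$ and $y:r\mapsto1-r$ of $R$. The group $G=\langle\rho,y\rangle$ contains $y\rho^{d/2}:r\mapsto r+1$, and hence all translations. The maps $r\mapsto r+\alpha$ with $\alpha\in A$ and $r\mapsto\beta-r$ with $\beta\notin A$ form a regular subgroup $H\cong\Dih(A)$, in which we take $b=y$. Put $c(i)=i+d/2$ if $t^i\in A$, and $c(i)=i$ otherwise. Then $\rho^iy\rho^{-c(i)}$ is $r\mapsto r+t^i$ or $r\mapsto t^i-r$, respectively, and this is $x_i$. Lemma~\ref{construct} applies. It also shows that the $x_i$ generate a transitive subgroup, which must be $H$.

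\medskip
(3) Put $\tau=t^{2\delta}$. The conditions $[\nu]=\eta=1+\tau$ and $t\eta=\eta$ give
\[ \tau^2=t^{2\nu}=1,\quad \eta[i]=i\eta,\quad [i+l\nu]=[i]+l\eta,\quad [-\delta]=[\delta]-\delta\eta,\quad t-\eta=-t\tau.\]
Hence $[\delta+i-\nu i]=[\delta]-[i]$. So $X$ is closed under inverses, with $D_{2i}=0$ and $D_{2i+1}=2\delta-2\nu i$. The $x_i$ are distinct, and they generate $H$ because $x_{i+2}x_i^{-1}=a^{t^i}$.

For $r\in R$ choose an integer $l$ with $\eta r=l\eta$, and define $\varphi$ and $\pi$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l|l}
h&\varphi(h)&\pi(h)&x_{\pi(h)}&x_{\pi(h)+1}\\ \hline
a^r&a^{(t-\eta)r}&1+2\nu l&a^{w+\eta r}&a^{1+\eta r}b\\
a^rb&a^{w+tr}&1+2\delta-2\nu l&a^{-w-\eta r}&a^{[\delta+1]-\eta r}b\\
a^{w+r}&a^{1+tr}b&1-2\delta+2\nu l&a^{-w-\delta\eta+\eta r}&a^{[\delta+1]-\delta\eta+\eta r}b\\
a^{w+r}b&a^{w+1+\delta\eta+(t-\eta)r}b&1+2\nu(\delta-l)&a^{w+\delta\eta-\eta r}&a^{1+\delta\eta-\eta r}b
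\end{array}
\]
We claim that $\varphi(hx_i)=\varphi(h)x_{i+\pi(h)}$. We have $hx_0=hb$, and in the four rows $hx_1$ equals $a^{w+r}$, $a^{w+r+t[\delta]}b$, $a^{r-t[\delta]}$ and $a^rb$. The claim for $i=0,1$ now follows from the last two columns.

When $i$ is replaced by $i+2$, both sides are multiplied on the left by the same element. Indeed, in rows 1 and 4 the element $hx_i$ belongs to row 2 or 3, and $t^{\pi(h)}=t$. The factor is $a^{t^{i+1}}$ in row 1 and its inverse in row 4. In rows 2 and 3 the element $hx_i$ belongs to row 1 or 4, and $t^{\pi(h)}=t\tau$. The factor is $a^{\tau t^{i+1}}$ in row 2 and its inverse in row 3. This proves the claim.

The claim shows that $\varphi$ is onto and is a map automorphism. As $\varphi(1)=1$ and $\pi(1)=1$, the map is regular.

\medskip
(4), (5) In case (4) let $m=3$, $S=R/vR$ and $\lambda=t$. In case (5) let $m=4$, $S=R$, $\lambda=-t$ and $\delta=0$. Let $D\in\ZZ_d$ satisfy $D\equiv1\pmod m$ and $D\equiv\delta\pmod n$. Then $\lambda^D=-1$ in $S$. Also $D_i=D$ if $i\equiv-2$, $D_i=-D$ if $i\equiv-1\pmod m$, and $D_i=0$ otherwise.

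Setting $t=1$ gives a homomorphism $f$ from $H$ onto $\Dih(\ZZ_4)$ or $\Dih(\ZZ_3)$. It takes $(x_i)$ to the periodic repetition of $(ab,a,a^{-1})$ or $(ab,a^{-1}b,a,a^{-1})$. These sequences define the cube and the octahedron on the sphere, which are regular. Let $\bar\rho,\bar y$ be their generators as in Section 2.

Let $g$ be the action of $H$ on $S$ in which $a^r$ is translation by $r$ and $b$ is negation. The homomorphism $(f,g)$ is injective. This is clear in case (5), and in case (4) it holds because $vR=\{0,v\}$ and $f(a^v)=a^2\neq1$. For the same reason $t$ has order $n$ in $S$. Put
\[ \rho=(\bar\rho,\ r\mapsto\lambda r),\qquad y=(\bar y,\ r\mapsto1-r).\]
Then $\rho$ has order $mn=d$, and
\[ \rho^iy\rho^{-c(i)}=\big(f(x_i),\ r\mapsto\lambda^i-\lambda^{-D_i}r\big)=\big(f(x_i),g(x_i)\big).\]
The $x_i$ are distinct and generate $H$. If $(f(h),g(h))\in\langle\rho\rangle$, then $f(h)=1$. So $h\in A$, and $g(h)$ is a translation fixing $0$. Thus $h=1$, and Lemma~\ref{construct} applies.
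\end{proof}

In the next four lemmas, $\M=CM(H,X,p)$ is a regular Cayley map for a non-abelian group $H=\Dih(A)$, and $G=\Aut(\M)$. We index $X$ so that $x_0$ is a reflection. If $x_i$ is a reflection, then $D_i=0$ and $x_i=y_i$. In particular $y=x_0$, and \eqref{gen} gives
\begin{equation}\label{act}
i\cdot y=c(i),\qquad i\cdot x_j=i+D_{i+j}-D_j.
\end{equation}
Up to equivalence, any reflection may be called $b$. We also use the following identification. If an abelian group is generated by the orbit of an element $u$ under an automorphism $t$, then it is the additive group of $R=\ZZ[t,t^{-1}]/I$ with $u=1$, where $I$ is the annihilator of $u$.

\begin{lemma}\label{casea}
In case {\rm(a)} of Theorem~\ref{structure}, $\M$ is equivalent to some $\M_1(R)$.
\end{lemma}

\begin{proof}
All $x_i$ are reflections, so conjugation by $\rho$ takes $x_i$ to $x_{i+1}$. It induces an automorphism $t$ of $A$, and $A$ is generated by the elements $x_{i+1}x_i^{-1}=t^i(x_1x_0^{-1})$. Take $b=x_0$.
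\end{proof}

\begin{lemma}\label{caseb}
In case {\rm(b)} of Theorem~\ref{structure}, $\M$ is equivalent to some $\M_2(R,A)$.
\end{lemma}

\begin{proof}
By (b) and \eqref{act}, $2D_i=0$ and $D_i$ depends only on $i$ modulo $k$. Let
\[ T=\{i\mid D_i\ne0\},\qquad J=\{i\mid D_i=0,\ x_i\in A\}.\]
Then $x_i\in A$ if and only if $i\in T\cup J$. If $T$ were empty, $\rho$ would normalize $H$ and hence $A$, contrary to $k\ge2$. So $d$ is even. Put $z=\rho^{d/2}$ and $g_i=y_iz$. Then $z$ inverts $g_i$, and $x_i=g_i$ for $i\in T$. Conjugation by $\rho$ shows that whether $g_l$ commutes with $g_{l+m}$ depends only on $m$. The same is true for $y_l$ and $y_{l+m}$.

Let $j\in T$. Then $g_l$ commutes with $g_j$ if and only if $l\notin J$. Indeed, for $l\in T$ both lie in $A$. If $x_l$ is a reflection, then $y_l$ and $z$ both invert $g_j$. If $l\in J$, then $g_l$ inverts $g_j$, which is not an involution.

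Let $i\in J$. Then $y_l$ commutes with $y_i$ if and only if $l\notin T$. Indeed, $y_i=x_i$ is central in $H$, but it does not commute with $z$, as $y_{i+d/2}\neq y_i$.

Suppose that $i\in J$ and $j\in T$, and put $m=j-i$. The two statements above give $T+m\subseteq J$ and $J+m\subseteq T$. So $\eps_m$ and $\eps$ agree on $X$, and $k\mid m$. This contradicts $D_i\ne D_j$. Hence $J$ is empty, and all the $g_l$ commute.

The abelian group $B=\langle g_0,\ldots,g_{d-1}\rangle$ is normalized by $\rho$, and $G=BC$ because $y=g_0z$. The subgroup $B\cap C$ is central in $G$, hence trivial, so $|B|=|H|$. Identify $B$ with $R$ so that $g_i=t^i$. Then $t$ has order $d$ and $t^{d/2}=-1$. The homomorphism $B\rtimes\langle z\rangle\to\ZZ_2$ with kernel $B$ agrees with $\eps$ on $X$. So $A=H\cap B$, and $A$ has index $2$ in $B$. As $z\notin H$, we have $g_i\in A$ if and only if $i\in T$. For $i\notin T$ we have $x_i=g_ig_0^{-1}x_0$. Take $b=x_0$.
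\end{proof}

\begin{lemma}\label{casec}
In case {\rm(c)} of Theorem~\ref{structure}, $\M$ is equivalent to some $\M_3(R,\delta)$.
\end{lemma}

\begin{proof}
As $k=2$, the element $x_i$ is a reflection for even $i$ and lies in $A$ for odd $i$. So $\eps_1(x_i)=1$ exactly for odd $i$, and
\begin{equation}\label{sx}
s^jx_i=x_{i+2j}s^j\quad(i\text{ even}),\qquad s^jx_i=x_{i+2j}s^{je}\quad(i\text{ odd}).
\end{equation}
Put $n=d/2$, $\nu=1-e$, $\zeta=s^\nu$ and $D_1=2\delta$. Then $y_1=x_1s^\delta$ and $\zeta^e=\zeta^{-1}$. Since $2\cdot x_1=2e$, formula \eqref{act} gives $D_3-D_1=-2\nu$.

We write $B=A_1\times\langle\zeta\rangle$ additively, and we write $g(u)$ for $gug^{-1}$. Let $v_i=x_{i+2}x_i^{-1}\in A_1$. By \eqref{sx}, $s(v_i)=v_{i+2}$. The $v_i$ generate $A_1$, since modulo them $H$ is generated by $x_0$ and $x_1\equiv x_{c(1)}=x_1^{-1}$, and so has order at most $4$. For $i=0,1$ put
\[ \eta_i=x_{i+2\nu}x_i^{-1}=v_i+v_{i+2}+\cdots+v_{i+2\nu-2}.\]
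These two elements are fixed by $s$, because $s^\nu$ centralizes $A_1$. Taking $j=\nu$ in \eqref{sx} gives
\[ y_0(\zeta)=\zeta-\eta_0,\qquad y_1(\zeta)=\eta_1-\zeta.\]
On $A_1$ the element $y_0$ acts as $-1$, while $y_1$ and $y_{-1}=s^{-1}y_1s$ act as $\tau=s^\delta$. Next,
\[ u:=\rho(v_0)=y_3y_1^{-1}=x_3\zeta^{-1}x_1^{-1}=v_1+\zeta-\eta_1.\]
Conjugating the relations $y_0(v_0)=-v_0$ and $y_{-1}(v_0)=\tau(v_0)$ by $\rho$, we get $y_1(u)=-u$ and $y_0(u)=\tau(u)$. When expanded, these read
\[ (1+\tau)v_1=\eta_1,\qquad (1+\tau)v_1=2\eta_1-\eta_0.\]
Thus $\eta_0=\eta_1=(1+\tau)v_1$. Call this element $\eta$. It is non-zero, because $\nu\neq0$ in $\ZZ_n$.

Let $\zeta'=y_0(\zeta)=\zeta-\eta$. Then $\rho(\zeta')=y_1(\zeta)=-\zeta'$ and $\rho(v_0)=v_1+\zeta'$. Since $\rho^2(v_i)=v_{i+2}$, it follows that
\[ \rho(v_i)=v_{i+1}+\zeta'\qquad\text{for all }i.\]
Suppose that $\sum m_iv_i=0$ with integers $m_i$, and let $m=\sum m_i$. Applying $\rho$ gives $\sum m_iv_{i+1}+m\zeta'=0$. Projection to $\langle\zeta\rangle$ gives $m\zeta=0$. Then $m\zeta'=0$, as $\zeta'$ is conjugate to $\zeta$, and so $\sum m_iv_{i+1}=0$. Therefore $v_i\mapsto v_{i+1}$ defines an automorphism $t$ of $A_1$, and $t^2$ is the action of $s$.

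Identify $A_1$ with $R$ so that $v_i=t^i$. Our relations become $\eta=[\nu]=t[\nu]=t(1+t^{2\delta})\neq0$, which are the conditions of family (3). With $b=x_0$ and $a^w=x_1$, we have $x_{2i}=a^{[i]}b$ and $x_{2i+1}=a^{w+t[i]}$. The equation $x_{1+2\delta}=x_1^{-1}$ gives $2w=-t[\delta]$. Finally, $n$ is least with $[n]=0$ because the $x_{2i}$ are distinct.
\end{proof}

\begin{lemma}\label{caseS4}
If $S_4$ is a quotient of $G$, then $\M$ is equivalent to some $\M_4(R,\delta)$ or $\M_5(R)$.
\end{lemma}

\begin{proof}
We use bars for images in $S_4=\bar H\bar C$. The group $\bar H$ has order at least $6$ and has an abelian subgroup of index at most $2$. So either $|\bar H|=8$, $\bar A\cong\ZZ_4$ and $|\bar C|=3$, or $|\bar H|=6$, $\bar A\cong\ZZ_3$ and $|\bar C|=4$. Let $m=|\bar C|$. Congruences in this proof are modulo $m$.

Modulo $m$, the action of $G$ on $\ZZ_d$ becomes the action of $S_4$ on the cosets of $\bar H$. So $c$ and $i\mapsto i+1$ generate the symmetric group on $\ZZ_m$. Hence $c$ induces a transposition of two consecutive residues, and $\bar y$ is a transposition of $S_4$. If $c(i)\equiv i$, then $\bar x_i=\bar y_i$ is a transposition, so $x_i\notin A$. Otherwise $x_i$ is not an involution, so $x_i\in A$. After re-indexing we may assume that $x_i\in A$ exactly for $i\equiv-2,-1$, and that $c$ interchanges these two classes.

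\medskip\noindent{\it Step 1. The function $c$.} Let $j\equiv l\equiv-2$ and $i\equiv1$. By \eqref{act}, $i\cdot x_j\equiv-1$, and therefore
\[ i\cdot x_jx_l=i+D_{i+j}-D_j-D_l.\]
As $x_j$ and $x_l$ commute, $D_{i+j}=D_{i+l}$. So there is $D\equiv1$ such that $D_j=-D$ for all $j\equiv-1$, and then $D_j=D$ for all $j\equiv-2$.

Now let $j\equiv-2$ and $i\equiv-1$. By \eqref{act}, $yx_j$ acts as $i\mapsto i-3D\mapsto i-6D$ if $m=3$, and as $i\mapsto i-2D\mapsto i-4D$ if $m=4$. But $yx_j$ is a reflection, so $6D=0$ or $4D=0$, respectively. It follows that $d=mn$ with $n$ prime to $m$. Write $\ZZ_d=\ZZ_m\times\ZZ_n$. Then $D=(1,\delta)$ with $2\delta=0$, and $\delta=0$ if $m=4$.

Conjugation by $\rho^{(0,1)}$ takes $x_{(\alpha,i)}$ to $x_{(\alpha,i+1)}$. So it normalizes $H$ and induces an automorphism $t$ of $A$. For some $u_0\in A$ and $u_i=t^iu_0$, we have
\[ x_{(-2,i)}=a^{u_i},\qquad x_{(-1,i)}=a^{-u_{i+\delta}}.\]

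\medskip\noindent{\it Step 2. The reflections in $X$.} Put $\sigma=\rho^D$. For $j\equiv l\equiv-2$ we have $x_jx_l=y_jy_{l-D}\sigma^{-2}$. So $x_jx_l=x_lx_j$ gives
\[ y_ly_j=y_{j-D}y_{l-D}.\]
By conjugation with powers of $\rho$, this holds whenever $j\equiv l$. Starting from $y_{(-2,l)}y_{(-2,j)}=a^{u_l-u_j}$ and applying it repeatedly, we find for $j,l\in\ZZ_n$ that
\begin{align*}
a^{u_l-u_j}&=y_{(-3,j+\delta)}y_{(-3,l+\delta)}=y_{(-4,l)}y_{(-4,j)}\\
&=y_{(-5,j+\delta)}y_{(-5,l+\delta)}=y_{(-6,l)}y_{(-6,j)}.
\end{align*}
For both values of $m$, this shows that $x_{(0,i)}=a^{u_i}b$ with a reflection $b$ independent of $i$. If $m=4$, it also shows that $x_{(1,i)}=a^{-u_i}b'$ with a reflection $b'$ independent of $i$. If $m=3$, then $-5\equiv-2$, and it shows that $u_i+u_{i+\delta}$ is independent of $i$.

Put $v=u_0+u_\delta$. Conjugating the reflection $y_{(-3,0)}x_{(-2,0)}$ by $\rho^{(2,0)}$ gives the involution
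\[ y_{(-1,0)}y_{(0,0)}\sigma^{-1}=x_{(-1,0)}x_{(-1,\delta)}\sigma^{-3}=a^{-v}\sigma^{-3}.\]
If $m=3$, then $tv=v$, and $\sigma^{-3}=\rho^{(0,\delta)}$ has order at most $2$ and centralizes $a^v$. Hence $2v=0$. If $m=4$, then $\sigma^4=1$ and $a^{-v}=(y_{(-1,0)}\sigma)^2$. Hence
\[ a^v=\sigma a^{-v}\sigma=y_{(0,0)}y_{(1,0)}=a^vbb',\]
so $b'=b$.

In both cases the $u_i$ generate $A$, so we may identify $A$ with $R$ and $u_i$ with $t^i$. The $u_i$ are distinct, so $t$ has order $n$. They all have the same image in $\bar A$, and this image generates $\bar A$. So $I\subseteq(|\bar A|,t-1)$. We have obtained family (4) for $m=3$ and family (5) for $m=4$.
\end{proof}

Theorem~\ref{structure} and Lemmas~\ref{list}--\ref{caseS4} prove the first assertion of Theorem~\ref{main}. The next lemma completes the proof.

\begin{lemma}\label{equiv}
The equivalences between the listed maps are as stated in Theorem~\ref{main}.
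\end{lemma}

\begin{proof}
An equivalence preserves $A$, and it amounts to a re-indexing $x_i'=x_{i+j}$ followed by a group isomorphism. The set $\{i\mid x_i\in A\}$ is empty in family (1). In family (2) it is non-empty and $D_i$ is constant on it. In families (3), (4) and (5) the function $D_i$ is not constant on it, and its period is $2$, $3$ and $4$, respectively. So the family is an invariant.

Lemmas~\ref{casea}--\ref{caseS4} read the parameters off the indexed sequence. The ideal $I$ is the set of integer linear relations among the elements $x_{i+1}x_i^{-1}$ in (1), $y_i\rho^{d/2}$ in (2), $x_{i+2}x_i^{-1}$ in (3), and $x_{(-2,i)}$ in (4) and (5). Re-indexing does not change it. In (2) the possible shifts $j$ are those with $t^j\notin A$, and they replace $A$ by $t^{-j}A$. In (3) they are the even ones, and they replace $\delta$ by $D_{j+1}/2=\delta-\nu j/2$. In (4) they are the multiples of $3$, and they leave $D=(1,\delta)$ unchanged.
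\end{proof}

\begin{proof}[Proof of Corollary~\ref{refl}]
Let $I^*$ be the image of $I$ under $t\mapsto t^{-1}$. For any $j$, the mirror image of the map is given by $x_i'=x_{j-i}$, and then $D_i'=-D_{j-i}$. Take $j=0$ in families (1) and (4), $j=1$ in family (5), and $j=2\delta+2$ in family (3). In family (3) note that $c(c(1))=1$ gives $\nu\delta=2\delta$. In each of these cases $D_i'=D_i$, and $x_i'\in A$ if and only if $x_i\in A$. By the proof of Lemma~\ref{equiv}, $(x_i')$ is the sequence of the same family with the ideal $I^*$ and the same $\delta$. By Proposition~\ref{iso}, the two maps are isomorphic if and only if $I=I^*$.

For family (2), apply Lemma~\ref{construct} to the triple $(G,\rho,y)$ from Lemma~\ref{list}(2), now with $c(i)=i+d/2$ for all $i$. This shows that $\M_2(R,A)$ is isomorphic to the Cayley map for the additive group $R$ with generating sequence $(t^i)$. Its mirror image has the sequence $(t^{-i})$ and the same function $c$. Proposition~\ref{iso} again gives the condition $I=I^*$.
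\end{proof}

\begin{remark}\label{patterns}
Let $k\ge2$ and $R=\ZZ[t]/(4,t^k+1)$. An additive homomorphism $R\to\ZZ_2$ may take arbitrary values on $1,t,\ldots,t^{k-1}$. So, up to a shift, every non-empty proper set of indices with period $k$ occurs as $\{i\mid x_i\in A\}$ in a map $\M_2(R,A)$ for $\Dih(\ZZ_4^{k-1}\times\ZZ_2)$. The empty set occurs in family (1). If $A$ is cyclic, then $|R/2R|\le4$ in family (2), and the period in that family is at most $3$.
\end{remark}

\begin{remark}
The six families of reflexible maps in \cite[Theorem 1.1]{KK1} lie, in the order given there, in our families (1), (3), (3), (5), (4) and (2). The one exception is the $4$-valent member of their second family, which lies in (2). For their sixth family, $R=\mathbb{F}_4\times\ZZ_m$ with $m$ odd and $t=(\omega,-1)$, where $\omega$ has order $3$.
\end{remark}

\end{document}
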